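\documentclass[a4paper,amsfonts,amssymb,amsmath,onecolumn,nofootinbib,aps,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Exact and quantum-limited software compensation of trigger-synchronous errors in qubits and qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disturbances that repeat with a trigger, such as magnetic fields at harmonics of the AC mains, can be cancelled by reprogramming the control pulses. The existing pulse-level rule requires the disturbance to be nearly constant during each pulse, and it is further limited by calibration error and drift. We remove the first restriction and determine the fundamental limits set by the other two. For every continuous periodic detuning, however strong or fast, we prove that one constant-frequency pulse and a virtual phase update implement any two-level rotation exactly. For a waveform with $K$ harmonics, calibrated with $N$ single-probe shots of one period each, the least mean-square phase residual at large $N$ is $(1+\frac12+\cdots+\frac1K)^2/(\pi^2N)$. Every Ramsey scan leaves at least $K/(2N)$. A three-level dark-state sequence attains the limit, and qubit echo sequences come within a factor $\pi^2/8$ of it. For ten harmonics of 60~Hz and unit contrast, the echo sequences need over $1000\times$ fewer shots than a $100~\mu$s Ramsey scan. Finally, we find the leading-order error floor for a slowly drifting waveform and a feedback rule that reaches it. All results are analytical.
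\end{abstract}

\maketitle

\section{Introduction}

Quantum processors rely on a fixed phase relation between their energy levels and the oscillators that drive them. Some of the disturbances that spoil this relation are periodic. Mains pickup, for example, shifts both the internal levels and the motional frequencies of trapped ions \cite{ruster,merkel,you}. The usual remedies are shielding and active cancellation \cite{ruster,merkel,kranzl}, which require additional hardware.

Tathed, Zutt, Epstein, and Senko showed that software can be used instead \cite{tathed}. They measured the line-synchronous waveform with short Ramsey experiments and matched each pulse to the atomic frequency and phase at its start time. This reduced the harmonic content of the detuning by $8(1)\times$ and raised the success probability of a 16-level algorithm from $10(7)\%$ to $70(9)\%$. Software feedforward has since been used in another trapped-ion system \cite{caron}. The rule of Ref.~\cite{tathed} neglects the change of the detuning within a pulse. Continuous phase modulation avoids this approximation \cite{tathed,long}, but it is unavailable to a controller that plays one fixed tone per pulse. Reference~\cite{tathed} also identifies calibration precision and reproducibility as the factors that limit the method, and leaves open how small their effect can be made.

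Quantum sensing provides tools for the last question. Echo trains act as lock-in detectors \cite{kotler}, and Kranzl \emph{et al.} used trains lasting a full line period to measure mains harmonics \cite{kranzl}. Cooper \emph{et al.} showed that Walsh sequences outperform short Ramsey sampling \cite{cooper}. Lower bounds follow from the waveform Cram\'er--Rao bound \cite{tsang} and from a sum rule for the Fisher information \cite{polloreno}. Recently, Chu, Koppenh\"ofer, and Clerk derived a linear-response limit for band-limited waveforms and approached it within a factor of $6.4$ with a continuously monitored spin ensemble \cite{chu}. To our knowledge, no protocol has been shown to attain the optimum for the harmonics of a triggered waveform measured with a single probe.

In this work, we improve software compensation at three levels. First, we show that constant-frequency pulses can compensate any periodic detuning exactly, with no added pulses. Second, we determine the smallest calibration error allowed by quantum mechanics and give a sequence that attains it. This sequence strictly outperforms every Ramsey, Walsh, or other $\pi$-pulse calibration. Third, we solve the corresponding tracking problem for slow drift. Together, these results bound the error of a compensated qudit circuit in terms of its duration and the calibration effort.

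\section{Compensation protocol}
\label{sec:protocol}

We set $\hbar=1$ and consider a perturbation
\begin{equation}
H_{\rm AC}(t)=\delta(t)S,\qquad S=\sum_k s_k\ket{k}\bra{k},
\end{equation}
where $\delta(t)$ is continuous and has period $T=2\pi/\omega$. We normalize $\delta$ to be the angular detuning of the most sensitive pair of levels, $\ket{+}$ and $\ket{-}$. After removing a global phase, $s_\pm=\pm\frac12$ and $|s_k|\le\frac12$. The transition $\ket{k}\leftrightarrow\ket{l}$ has detuning and accumulated phase
\begin{equation}
\delta_{kl}(t)=(s_l-s_k)\delta(t),\qquad
\Phi_{kl}(t)=\int_0^t\delta_{kl}(t')\,dt'.
\end{equation}
As in Ref.~\cite{tathed}, we use the rotating-wave approximation and assume that each tone addresses one transition. A circuit is a sequence of two-level rotations
\begin{equation}
R(\theta,\phi)=R_z(\phi)R_x(\theta)R_z(-\phi),\qquad 0\le\theta\le\pi,
\end{equation}
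where $R_{x,z}(\theta)=e^{-i\theta\sigma_{x,z}/2}$ and $\sigma_z=\ket{l}\bra{l}-\ket{k}\bra{k}$.

Pulse $j$ starts at $t_j$ and has a fixed Rabi frequency $\Omega>0$. The software chooses its constant frequency offset $\nu$, its duration $\tau$, and its phase. In the frame of the tone, the pulse propagator solves
\begin{equation}
i\dot V=\tfrac12\big\{[\delta_{kl}(t_j+t)-\nu]\sigma_z+\Omega\sigma_x\big\}V,
\qquad V(0)=1.
\label{eq:V}
\end{equation}
The first step is to choose $\nu$ and $\tau$ so that the pulse transfers the correct population,
\begin{equation}
|V_{11}(\tau)|=\cos(\theta/2).
\label{eq:condition}
\end{equation}
The propagator then has an Euler decomposition $V(\tau)=R_z(\alpha)R_x(\theta)R_z(\beta)$.

The second step removes $\alpha$ and $\beta$ with virtual $Z$ gates \cite{mckay}. The software stores one phase $\lambda_k$ per level, initially zero. With the tone referenced to $t=0$, it programs
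\begin{equation}
\phi_j^{\rm(prog)}=\phi_j^{\rm(ideal)}+\Phi_{kl}(t_j)-\nu t_j+\beta+\lambda_l-\lambda_k .
\label{eq:phase}
\end{equation}
It then updates $\lambda_l\to\lambda_l+\chi/2$ and $\lambda_k\to\lambda_k-\chi/2$, where
\begin{equation}
\chi=\alpha+\beta+\nu\tau-\Phi_{kl}(t_j+\tau)+\Phi_{kl}(t_j).
\label{eq:chi}
\end{equation}
The resulting evolution equals the ideal circuit followed by known diagonal phases (Methods~\ref{m:frame}). If the detuning is constant during the pulse, one may take $\nu=\delta_{kl}(t_j)$ and $\alpha=\beta=\chi=0$, which is the rule of Ref.~\cite{tathed}.

The difficulty lies in Eq.~\eqref{eq:condition}. A fixed tone is off resonance for most of the pulse, so it is not evident that large rotation angles can be reached at all.

\section{Results}

\subsection{Exact compensation with finite pulses}

Equation~\eqref{eq:condition} can always be solved.

\medskip\noindent\textbf{Result 1.}
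\emph{Fix $\Omega>0$ and a start time. In each case below, there is one frequency $\nu$ such that every $\theta\in[0,\pi]$ satisfies Eq.~\eqref{eq:condition} at some duration $\tau$.}

\emph{(a) If $\delta_{kl}$ is continuous and stays in an interval of half-width $\Delta<\Omega$ for a time $\pi/\sqrt{\Omega^2-\Delta^2}$, then one can take}
\begin{equation}
\tau\le\frac{\theta}{\sqrt{\Omega^2-\Delta^2}}.
\label{eq:taua}
\end{equation}

\emph{(b) If $\delta_{kl}$ is continuous and $T$-periodic, with any peak-to-peak variation $2\Delta$, then one can take}
\begin{equation}
\tau\le 7T+\frac{40\max\{\Omega,\Delta,1/T\}}{\Omega^2}.
\label{eq:taub}
\end{equation}

Part (a) does not require periodicity, and its relative cost in pulse duration is only second order in $\Delta/\Omega$. The frequency $\nu$ is the detuning averaged over the population transferred by a $\pi$ pulse. Methods~\ref{m:moderate} gives the proof and an iteration that computes the pulse when the waveform varies slowly.

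Part (b) has no smallness assumption. It includes disturbances that are much stronger than the drive, or that oscillate many times within a pulse. The proof in Methods~\ref{m:periodic} treats $\nu$ as a complex variable and shows that a zero of $V_{11}$ must reach the real axis as the pulse is lengthened.

\subsection{Calibrating the line-synchronous signal}

With exact pulses, the remaining line-synchronous error comes from imperfect knowledge of the waveform. We adopt the harmonic model of Ref.~\cite{tathed},
\begin{equation}
\delta(t)=\sum_{i=1}^{2K}x_ih_i(t),\qquad
\{h_i\}=\{\sqrt2\cos n\omega t,\ \sqrt2\sin n\omega t\}_{n=1}^K,
\end{equation}
with the constant term absorbed in the reference frequency. The coefficients obey $|x_i|\le x_{\max}$, where $x_{\max}$ is known and may be large. An estimate $\hat x$ leaves the residual $\epsilon(t)=\sum_i\epsilon_ih_i(t)$, with $\epsilon_i=x_i-\hat x_i$. We measure its size by
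\begin{equation}
\mathcal E=\E\sum_{i=1}^{2K}w_i\epsilon_i^2,
\end{equation}
where both quadratures of harmonic $n$ have the same weight $w_n>0$. Throughout, sums over $i$ run over quadratures and sums over $n$ run over harmonics.

The choice $w_n=1$ gives the mean-square detuning $\mathcal E_{\rm det}$. The choice $w_n=(n\omega)^{-2}$ gives the variance $\mathcal E_{\rm ph}$ of the accumulated phase over a cycle. These are one half of the expected squares of the two harmonic amplitudes $A_{\rm AC}$ reported in Ref.~\cite{tathed}.

A \emph{shot} exposes one probe to the field during a window of length $L$, at any trigger delay. We allow arbitrary control, intermediate measurements, and ancillas that do not sense the field. Only classical information passes between shots, and each shot may depend on all earlier outcomes. For a protocol with $N$ shots, define the cost
\begin{equation}
\mathcal C=\limsup_{N\to\infty}\,N\sup_x\mathcal E,
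\end{equation}
and let $\mathcal C^*$ be its infimum over all protocols. A \emph{$\pi$-pulse protocol} uses only the levels $\ket\pm$, with instantaneous $\pi$ pulses between preparation and a single readout. We write $W=\sum_n\sqrt{w_n}$.

\medskip\noindent\textbf{Result 2.}
\emph{(a) If $L$ is a multiple of $T$, then}
\begin{equation}
\mathcal C^*=\frac{4W^2}{L^2}.
\label{eq:Cstar}
\end{equation}
\emph{A three-level probe attains this cost without ancillas.}

\emph{(b) For such $L$, the best cost of a $\pi$-pulse protocol is strictly greater than $\mathcal C^*$ and at most $(\pi^2/8)\mathcal C^*$. For the phase residual, its ratio to $\mathcal C^*$ is $1+O(1/\ln K)$.}

\emph{(c) If $L\le T$ and $w_n$ is nonincreasing, then}
\begin{equation}
\frac{\Lambda}{2}\le\mathcal C^*\le\frac{\pi^4}{8}\Lambda,
\qquad
\Lambda=\frac{2\sum_nw_n}{L^2}+\frac{4W^2}{LT},
\label{eq:short}
\end{equation}
\emph{and a $\pi$-pulse protocol satisfies the upper bound.}
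\medskip

The proof is in Methods~\ref{m:lower} and \ref{m:sequences}. For $L=T$, Eq.~\eqref{eq:Cstar} gives
\begin{equation}
\mathcal C^*_{\rm det}=\frac{4K^2}{T^2},\qquad
\mathcal C^*_{\rm ph}=\Big(\frac{H_K}{\pi}\Big)^2,\qquad
H_K=\sum_{n=1}^K\frac1n .
\end{equation}
The first value is the triggered, single-probe counterpart of the lower bound in Ref.~\cite{chu}. The second grows only as $\ln^2K$. The same leading constant appears in the problem of releasing running sums with differential privacy \cite{henzinger}.

The optimal sequence prepares the dark state of a $\Lambda$ system formed by $\ket\pm$ and a bus level, a configuration known from dressed-state ion control and magnetometry \cite{timoney,baumgart}. Here we couple the bright state to the bus at the frequency of one harmonic. The cosine quadrature of the residual then accumulates in the bright state, and the sine quadrature accumulates in the bus. One three-outcome measurement reads both without loss of Fisher information. Harmonic $n$ is selected with probability $\sqrt{w_n}/W$.

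The qubit alternative is an echo train that modulates the sensitivity as a square wave of frequency $m\omega$ and random phase. It also senses the harmonics $3m,5m,\dots$, so these need fewer shots of their own. For $w_n\propto n^{-2s}$ with $s=0$ or $1$, we select $m\le K$ with probability proportional to
\begin{equation}
c_m=m^{-s}\prod_{\text{odd primes }p\,\mid\, m}\big(1-p^{s-2}\big).
\label{eq:allocation}
\end{equation}

Ramsey scans cannot match these costs at large $K$, even with unlimited coherence and adaptively chosen wait times. Every such scan has
\begin{equation}
\mathcal C_{\rm det}\ge\frac{\omega^2K(K+1)(2K+1)}{12},\qquad
\mathcal C_{\rm ph}\ge\frac K2 .
\label{eq:ramsey}
\end{equation}
A scan with fixed wait time $\tau_R$ also has $\mathcal C\ge2\sum_nw_n/\tau_R^2$. Table~\ref{tab:cost} evaluates these expressions for the harmonic number and wait time of Ref.~\cite{tathed}. At equal residual, the echo trains save more than $1100\times$ in shots for detuning and more than $2200\times$ for phase.

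\begin{table}[t]
\caption{Asymptotic calibration cost for $K=10$ and $T=1/60$~s, evaluated from the formulas in the text. All rows use the same pair sensitivity, ideal pulses, and unit contrast. The last three rows use $L=T$.}
\label{tab:cost}
\begin{tabular}{lcc}
\hline
Protocol & $T^2\mathcal C_{\rm det}$ & $\mathcal C_{\rm ph}$\\
\hline\hline
Ramsey scan, $\tau_R=100~\mu$s & $\ge5.5\times10^5$ & $\ge2180$\\
Ramsey scan, arbitrary wait times & $\ge7599$ & $\ge5$\\
Echo trains, Eq.~\eqref{eq:allocation} & $472$ & $0.968$\\
Dark-state sequence & $400$ & $0.869$\\
Lower bound for all protocols & $400$ & $0.869$\\
\hline
\end{tabular}
\end{table}

Calibration error is of the right size to matter in that experiment. Its fitted amplitudes have uncertainties of $9~\mu$G. Assigning this error to each of 20 quadratures gives $\sqrt{20}\times9~\mu{\rm G}\times3.2~{\rm MHz/G}\approx0.13$~kHz, compared with the reported residual of $0.13(1)$~kHz. This agreement is only suggestive, because the measurement of the residual has noise of its own.

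\subsection{Tracking a drifting signal}

We next let the waveform change between calibration shots. After each shot, every coefficient takes an independent zero-mean Gaussian step of variance $\eta^2Q_i$, with $Q_i=Q_n>0$ for both quadratures of harmonic $n$. The initial coefficients are independent Gaussians with known means and variance $\eta$, in fixed units. Let $\bar{\mathcal E}$ be the error of the estimate held just before each shot, averaged over $N$ shots.

\medskip\noindent\textbf{Result 3.}
\emph{Let $L$ be a multiple of $T$, and let $\eta\to0$ with $N=\lceil\eta^{-\kappa}\rceil$ for any fixed $\kappa>1$. The smallest error over all protocols is}
\begin{equation}
\bar{\mathcal E}^*=[1+o(1)]\,\frac{\eta}{L}
\Big[2\sum_{n=1}^K(w_n^2Q_n)^{1/3}\Big]^{3/2}.
\label{eq:floor}
\end{equation}
\emph{The dark-state sequence with constant-gain feedback attains this value. Echo trains attain it within a factor $\pi/\sqrt8\approx1.11$.}
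\medskip

The optimal tracker probes harmonic $n$ with probability proportional to $(w_n^2Q_n)^{1/3}$. The proof in Methods~\ref{m:tracking} includes the nonlinear probe response and the possibility of losing lock.

\subsection{Qudit circuit performance}

Finally, suppose a circuit is compiled by the protocol of Sec.~\ref{sec:protocol} using the estimated waveform, and that it finishes within a fixed time $t_c$. By Result~1, it would be exact if the estimate were correct. The true Hamiltonian differs from the assumed one by $\epsilon(t)S$, and $\|S\|=\frac12$. Duhamel's formula therefore bounds the distance between the two propagators by $\frac12\int_0^{t_c}|\epsilon(t)|\,dt$. The infidelity $1-\mathcal F$ of any pure input is at most the square of this distance. The Cauchy--Schwarz inequality then gives
\begin{equation}
\E(1-\mathcal F)\le\tfrac14\,t_cT\lceil t_c/T\rceil\,\mathcal E_{\rm det}.
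\end{equation}
For $t_c\le T$ and optimal calibration with $L=T$, this becomes
\begin{equation}
\E(1-\mathcal F)\le[1+o(1)]\,\frac{K^2t_c}{NT}.
\end{equation}
At a given circuit duration, the leading term is independent of the qudit dimension, the number of pulses, and the strength of the disturbance. It tends to zero with calibration effort because no finite-pulse error remains.

\section{Discussion}

We have shown that pulse-level software compensation needs no short-pulse approximation, and we have found the limits imposed on it by calibration and slow drift. The finite-pulse correction is small for fast gates in a weak mains field. It matters for weak transitions and for strong or rapid disturbances. The exact pulses and the echo calibration need only control of pulse frequency, phase, and timing. The dark-state sequence also needs two simultaneous tones that follow the estimated phase continuously, and it is sensitive to static detunings. The echo calibration is therefore the simpler one to implement.

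The gains in Table~\ref{tab:cost} require coherence under echo over one line period, as was used in Ref.~\cite{kranzl}. With ideal pulses, the full-period trains cancel any detuning that is constant within a shot. This includes the magnetic-field, laser-frequency, and frequency-calibration errors in the simulation model of Ref.~\cite{tathed}. Faster noise that leaves a known contrast of at least $\gamma$ raises the cost by at most $\gamma^{-2}$. If only a shorter window is usable, Eq.~\eqref{eq:short} gives the optimal scaling. The lower bounds remain valid with any added noise that is independent of the waveform.

Our results concern the line-synchronous error within the stated model. The calibration costs are asymptotic in $N$, and we do not predict a total experimental fidelity, which also depends on laser noise and off-resonant coupling. The constants in Eq.~\eqref{eq:taub} are not optimized. The exact calibration cost for $L<T$ remains open, as does the treatment of registers in which one tone drives several ions that see different fields.

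\section*{METHODS}
\setcounter{subsection}{0}
\makeatletter\renewcommand{\p@subsection}{}\makeatother

\subsection{Rotating-frame derivation of the update rule}
\label{m:frame}

The drive term is $\frac\Omega2e^{-i\vartheta(t)}\ket l\bra k+{\rm h.c.}$, with $\vartheta(t)=\nu t+\phi_j^{\rm(prog)}$. In the interaction picture of $H_{\rm AC}$, the pulse acts trivially on the other levels. On the addressed pair it acts as
\begin{equation}
U_j=R_z\big(\vartheta(t_j+\tau)-\Phi_{kl}(t_j+\tau)\big)\,V(\tau)\,
R_z\big(\Phi_{kl}(t_j)-\vartheta(t_j)\big).
\end{equation}
Inserting the Euler decomposition and Eqs.~\eqref{eq:phase} and \eqref{eq:chi} gives
\begin{equation}
U_j=R_z(\chi)\,R\big(\theta,\phi_j^{\rm(ideal)}+\lambda_l-\lambda_k\big).
\end{equation}
With $P={\rm diag}(e^{-i\lambda_0},e^{-i\lambda_1},\dots)$, it follows that $U_jP=R_z(\chi)P\,R(\theta,\phi_j^{\rm(ideal)})$. The matrix $R_z(\chi)P$ is the updated $P$. By induction, the full sequence equals the ideal circuit followed by the final $P$.

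\subsection{Exact pulses for moderate detuning variation}
\label{m:moderate}

Write $d(t)=\delta_{kl}(t_j+t)$. The Bloch vector $(u,v,z)$ of Eq.~\eqref{eq:V} obeys
\begin{equation}
\dot u=-(d-\nu)v,\qquad \dot v=(d-\nu)u-\Omega z,\qquad \dot z=\Omega v.
\label{eq:bloch}
\end{equation}
We construct a path from $z=-1$ to $z=1$, using $z$ as the independent variable. Let $\mathcal K$ be the set of functions $t(z)$ on $[-1,1]$ with $t(-1)=0$ and
\begin{equation}
0\le t(z')-t(z)\le\frac{\arcsin z'-\arcsin z}{\sqrt{\Omega^2-\Delta^2}}
\qquad(z\le z').
\label{eq:Kset}
\end{equation}
This set is convex, and it is compact in the uniform norm by the Arzel\`a--Ascoli theorem. For $t\in\mathcal K$, define
\begin{align}
\nu&=\frac12\int_{-1}^1d(t(z))\,dz, &
u(z)&=-\frac1\Omega\int_{-1}^z[d(t(z'))-\nu]\,dz',\nonumber\\
v(z)&=\sqrt{1-z^2-u(z)^2}, &
\tilde t(z)&=\int_{-1}^z\frac{dz'}{\Omega v(z')}.
\label{eq:iteration}
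\end{align}
Let $d_1$ and $d_2$ be the means of $d(t(\cdot))$ on $[-1,z]$ and $[z,1]$. Then $u=(1-z^2)(d_2-d_1)/(2\Omega)$, so
\begin{equation}
|u|\le\frac\Delta\Omega(1-z^2),\qquad
\Omega v\ge\sqrt{(\Omega^2-\Delta^2)(1-z^2)}.
\label{eq:uv}
\end{equation}
Hence $\tilde t\in\mathcal K$, and the map $t\mapsto\tilde t$ is continuous by dominated convergence. By Schauder's theorem, a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

At a fixed point, $t(z)$ is strictly increasing, and Eq.~\eqref{eq:iteration} gives the first and third equations in \eqref{eq:bloch}. Differentiating $u^2+v^2+z^2=1$ and dividing by $v>0$ gives the second. The path is therefore a solution from pole to pole. Stopping it at $z=-\cos\theta$ satisfies Eq.~\eqref{eq:condition}, and Eq.~\eqref{eq:Kset} gives Eq.~\eqref{eq:taua}. This proves Result~1(a).

If $|\dot d|\le\Gamma$, changing $t$ by at most $e$ changes $u$ by at most $\Gamma e(1-z^2)/\Omega$. Using $\partial_u(1/v)=u/v^3$ and Eq.~\eqref{eq:uv}, the change in $\tilde t$ is at most
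\begin{equation}
\frac{\pi\Gamma\Delta}{2(\Omega^2-\Delta^2)^{3/2}}\,e .
\end{equation}
When the prefactor is below one, iterating Eq.~\eqref{eq:iteration} converges geometrically to the exact pulse.

\subsection{Exact pulses for arbitrary periodic detuning}
\label{m:periodic}

Equation~\eqref{eq:V} is a Zakharov--Shabat system \cite{zs}, a correspondence long used in pulse design \cite{epstein}. The appearance of its complex eigenvalues is studied in Ref.~\cite{klaus}, and its periodic spectrum in Ref.~\cite{biondini}. The argument below is self-contained.

It suffices to find a real $\nu$ at which $V_{11}$ vanishes within the time in Eq.~\eqref{eq:taub}. Since $V_{11}(0)=1$, continuity then supplies every smaller angle. Shifting $\nu$, we may assume $|d(t)|\le\Delta$. Set $\zeta=-\nu$ and allow $\operatorname{Im}\zeta\ge0$.

\subsubsection{Consequence of having no real zero}

Define $(a,b)=\exp[\frac i2\int_0^t(\zeta+d)\,dt']\,(V_{11},V_{21})$. These functions are entire in $\zeta$ and satisfy
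\begin{equation}
\dot a=-\tfrac i2\Omega b,\qquad
\dot b=-\tfrac i2\Omega a+i(\zeta+d)b,\qquad a(0)=1,\quad b(0)=0.
\label{eq:ab}
\end{equation}
The derivative of $|a|^2+|b|^2$ is $-2\operatorname{Im}\zeta\,|b|^2\le0$. The same holds for any initial vector, so $\|e^{i\zeta t/2}V\|\le1$. Integrating the second equation gives $|\zeta\int_0^tb\,dt'|\le1+(\Omega/2+\Delta)t$. The first equation then gives
\begin{equation}
|a(\zeta,t)-1|\le\frac{\Omega\,[1+(\Omega/2+\Delta)t]}{2|\zeta|}.
\label{eq:large}
\end{equation}

Let $\ell$ be a positive integer, and suppose that $a(\zeta,t)\ne0$ for all real $\zeta$ and all $t\le\ell T$. By Eq.~\eqref{eq:large}, $|a|\ge\frac12$ outside a fixed half-disk for these times. No zero meets the boundary of this half-disk, and there is none inside at $t=0$. By the argument principle, there is none at $t=\ell T$. Thus $1/a(\zeta,\ell T)$ is bounded and analytic in the upper half-plane.

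Let $M=V(T)$, so that $V(\ell T)=M^\ell$, and define the bounded analytic function
\begin{equation}
f(\zeta)=\tfrac12e^{i\zeta T/2}(M_{11}-M_{22}).
\end{equation}
For real $\zeta$, we can write $M=\cos\varphi-i\sin\varphi\,\mathbf n\cdot\boldsymbol\sigma$ with $\mathbf n$ a real unit vector. Then
\begin{equation}
|a(\zeta,\ell T)|^2=\cos^2\ell\varphi+n_z^2\sin^2\ell\varphi\ge n_z^2\ge|f(\zeta)|^2 .
\end{equation}
The ratio $f/a$ is bounded and analytic in the half-plane, continuous up to the real axis, and has modulus at most one there. The Phragm\'en--Lindel\"of principle gives
\begin{equation}
|f(iY)|\le|a(iY,\ell T)|\qquad\text{for all }Y>0.
\label{eq:maxprinciple}
\end{equation}

\subsubsection{Decay at imaginary frequency}

We now show that Eq.~\eqref{eq:maxprinciple} fails for large $\ell$. Take $\zeta=iY$ with $Y=4\max\{\Omega,\Delta,1/T\}$, and put $p=ib/a$. Equation~\eqref{eq:ab} becomes
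\begin{equation}
\dot p=\tfrac12\Omega(1+p^2)-(Y-id)p,\qquad
\dot a=-\tfrac12\Omega pa,\qquad p(0)=0.
\end{equation}
On the circle $|p|=\Omega/Y\le\frac14$, the derivative of $|p|$ is at most $\frac{17}{32}\Omega-\Omega<0$. Hence $|p|\le\Omega/Y$ at all times, and
\begin{equation}
\frac{d}{dt}\operatorname{Re}p+Y\operatorname{Re}p
\ge\frac{15}{32}\Omega-\frac{\Delta\Omega}{Y}>\frac\Omega5 .
\end{equation}
Thus $\operatorname{Re}p\ge\Omega(1-e^{-Yt})/(5Y)$. Integrating the equation for $a$ yields
\begin{equation}
-\frac{\Omega^2t}{2Y}\le\ln|a(iY,t)|\le-\frac{\Omega^2}{10Y}\Big(t-\frac1Y\Big).
\label{eq:decay}
\end{equation}

The lower bound gives $|M_{11}|^2=e^{YT}|a(iY,T)|^2\ge e^{15YT/16}>16$. We also have $|M_{21}/M_{11}|=|p(T)|\le\frac14$. The Hamiltonian is a symmetric matrix, so $M^{\mathsf T}$ is the propagator for the waveform $d(T-t)$. The same estimate therefore gives $|M_{12}/M_{11}|\le\frac14$. From $\det M=1$ we obtain $|M_{22}/M_{11}|\le\frac18$, and hence
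\begin{equation}
|f(iY)|\ge\tfrac7{16}|a(iY,T)|>\exp\Big(-1-\frac{\Omega^2T}{2Y}\Big).
\end{equation}
Together with Eqs.~\eqref{eq:maxprinciple} and \eqref{eq:decay}, this implies
\begin{equation}
\ell T<5T+\frac1Y+\frac{10Y}{\Omega^2}<6T+\frac{10Y}{\Omega^2}.
\end{equation}
The least $\ell$ with $\ell T\ge6T+10Y/\Omega^2$ gives a contradiction. A real zero therefore occurs by the time $7T+10Y/\Omega^2$, which proves Result~1(b).

\subsection{Lower bounds on the calibration error}
\label{m:lower}

\subsubsection{Information in one shot}

We use a version of the sum rule of Ref.~\cite{polloreno} that holds at every value of $x$. Purify the initial state, and dilate all noise and intermediate measurements to unitaries. The final state is then $\ket{\psi}=U\ket{\psi_0}$, and
\begin{equation}
\partial_{x_i}\ket\psi=-\tfrac i2U\ket{u_i},\qquad
\ket{u_i}=\int h_i(t)\ket{v(t)}\,dt,\qquad
\ket{v(t)}=2U^\dagger(t)SU(t)\ket{\psi_0}.
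\end{equation}
The integral runs over the exposure window, and $\|v(t)\|\le1$. The Fisher matrix of any measurement obeys $F_{ii}\le4\|\partial_{x_i}\psi\|^2=\|u_i\|^2$ \cite{braunstein}.

Suppose $L\le T$ or $L$ is a multiple of $T$, and put $L'=\max\{L,T\}$. The functions $h_i/\sqrt{L'}$ are orthonormal on an interval of length $L'$ containing the window. Bessel's inequality gives
\begin{equation}
\Tr F\le LL'.
\label{eq:sumrule}
\end{equation}
For the cosine and sine quadratures of one harmonic, we also have
\begin{equation}
F_{cc}+F_{ss}\le2\iint\cos[n\omega(t-t')]\operatorname{Re}\langle v(t)|v(t')\rangle\,dt\,dt'\le2L^2.
\label{eq:single}
\end{equation}

\subsubsection{Adaptive protocols}

Give the coefficients independent priors with density $x_{\max}^{-1}\cos^2[\pi x_i/(2x_{\max})]$. Each prior has Fisher information $I_0=\pi^2/x_{\max}^2$. By the chain rule, the information in an adaptive record is the sum of the expected conditional informations of its shots. Let $\bar F_i$ be $F_{ii}$ averaged over shots, histories, and the prior. The van Trees inequality \cite{gilllevit} states that every estimator, biased or not, satisfies
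\begin{equation}
\E\,\epsilon_i^2\ge\frac1{N\bar F_i+I_0},
\label{eq:vantrees}
\end{equation}
where the expectation includes the prior. Equation~\eqref{eq:sumrule} and the Cauchy--Schwarz inequality now give, for every $N$,
\begin{equation}
\sup_x\mathcal E\ge\frac{4W^2}{NLL'+2KI_0}.
\label{eq:finiteN}
\end{equation}
This proves the lower bound in Result~2(a).

Similarly, if every shot has $F_{cc}+F_{ss}\le2B_n$ at harmonic $n$, then Eq.~\eqref{eq:vantrees} and convexity give
\begin{equation}
\mathcal C\ge2\sum_n w_n/B_n .
\label{eq:perharmonic}
\end{equation}
Equation~\eqref{eq:single} allows $B_n=L^2$. Averaging the resulting bound with the limit of Eq.~\eqref{eq:finiteN} proves the lower bound in Result~2(c).

\subsubsection{Ramsey and $\pi$-pulse protocols}

A $\pi$-pulse shot depends on $x$ only through the phase $g\cdot x$, where $g_i=\int y(t)h_i(t)\,dt$ and $y=\pm1$ changes sign at each pulse. A qubit carries at most unit Fisher information about this phase, so $F_{ii}\le g_i^2$.

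For a Ramsey shot, $y=1$ and $g_c^2+g_s^2=8\sin^2(n\omega\tau_R/2)/(n\omega)^2$. We may therefore use $B_n=4/(n\omega)^2$ for arbitrary wait times, and $B_n=\tau_R^2$ for a fixed one. Equation~\eqref{eq:perharmonic} gives Eq.~\eqref{eq:ramsey} and the bound stated after it.

For general $y$, with $L$ a multiple of $T$,
\begin{equation}
|g|\le\rho_KL,\qquad
\rho_K=\max_{|e|=1}\frac1T\int_0^T\Big|\sum_ie_ih_i(t)\Big|\,dt .
\end{equation}
The maximum is attained. By Cauchy--Schwarz, $\rho_K\le1$, with equality only for a function of constant modulus one. A real continuous function of zero mean cannot have this property, so $\rho_K<1$. Repeating the derivation of Eq.~\eqref{eq:finiteN} shows that every $\pi$-pulse protocol has $\mathcal C\ge4W^2/(\rho_KL)^2$. This gives the strict inequality in Result~2(b).

\subsection{Calibration sequences}
\label{m:sequences}

\subsubsection{Estimator}

Each sequence below runs in the frame of the current estimate. It returns a bounded random vector $\xi$ with
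\begin{equation}
\E[\xi_i\,|\,\epsilon]=F_i\epsilon_i+O(|\epsilon|^2),\qquad
\E[\xi_i^2\,|\,\epsilon]=F_i+O(|\epsilon|),
\label{eq:score}
\end{equation}
where $F_i=F_n>0$ for both quadratures of harmonic $n$. Since $\xi$ is bounded, these estimates extend from small $\epsilon$ to all $\epsilon$. We convert them into a cost by the standard two-stage method \cite{gillmassar}.

First, spend $N_1=\lceil N^{2/3}\rceil$ shots on a single spin echo of length $\tau_0$, divided among $2K+1$ equally spaced delays. Choose $\tau_0<\min\{L,T/K\}$ so small that the echo phase is at most one radian in magnitude for every allowed $x$. Read out in quadrature, clip each sample mean to $[-\sin1,\sin1]$, and take its arcsine. The echo multiplies harmonic $n$ by a factor of modulus $4\sin^2(n\omega\tau_0/4)/(n\omega)\ne0$, so a fixed linear map recovers $x$ from the phases. All of these maps are Lipschitz. The resulting estimate $\hat x_0$ therefore has $\E|\epsilon|^4=O(N_1^{-2})$, uniformly in $x$.

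Second, average $\xi$ over the remaining shots and set $\hat x_i=\hat x_{0,i}+\bar\xi_i/F_i$. By Eq.~\eqref{eq:score}, the mean squared conditional bias is $O(N^{-4/3})$. The mean conditional variance is $[1+o(1)]/(NF_i)$. Hence
\begin{equation}
\mathcal C=2\sum_nw_n/F_n .
\label{eq:cost}
\end{equation}
Clipping $\hat x$ to the allowed range cannot increase the error.

\subsubsection{Dark-state sequence}

Let $\ket D=(\ket++\ket-)/\sqrt2$ and $\ket B=(\ket+-\ket-)/\sqrt2$, and let $\ket b$ be a bus level coupled to both $\ket\pm$. Select $n$ with probability $q_n$ and prepare $\ket D$. Apply two tones so that, in the frame of the estimate,
\begin{equation}
H=\epsilon(t)S+n\omega G,\qquad G=i\ket B\bra b-i\ket b\bra B .
\end{equation}
We have $G\ket D=0$ and $S\ket D=\frac12\ket B$, whatever the sensitivity of the bus. Therefore
\begin{equation}
e^{in\omega tG}Se^{-in\omega tG}\ket D
=\tfrac12\big(\cos n\omega t\,\ket B+\sin n\omega t\,\ket b\big).
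\end{equation}
When $L$ is a multiple of $T$, $e^{-in\omega LG}=1$. The Dyson series then gives the final state
\begin{equation}
\ket D-\frac{iL}{2\sqrt2}\big(\epsilon_c\ket B+\epsilon_s\ket b\big)+O(|\epsilon|^2),
\end{equation}
where $\epsilon_c$ and $\epsilon_s$ are the residual quadratures of harmonic $n$. Measure in the orthonormal basis
\begin{equation}
\ket{\varphi}=\frac1{\sqrt3}\ket D-i\sqrt{\frac23}\big(\cos\varphi\,\ket B+\sin\varphi\,\ket b\big),
\qquad\varphi\in\Big\{0,\frac{2\pi}3,\frac{4\pi}3\Big\}.
\end{equation}
The outcome probabilities are $\frac13[1+L(\epsilon_c\cos\varphi+\epsilon_s\sin\varphi)]+O(|\epsilon|^2)$. Set $(\xi_c,\xi_s)=L(\cos\varphi,\sin\varphi)$, with all other components zero. Equation~\eqref{eq:score} then holds with
\begin{equation}
F_n=q_nL^2/2 .
\label{eq:Fdark}
\end{equation}
Choosing $q_n=\sqrt{w_n}/W$ in Eq.~\eqref{eq:cost} gives $\mathcal C=4W^2/L^2$. This completes the proof of Result~2(a).

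\subsubsection{Echo trains}

Select $m$ with probability $q_m$. Independently choose a uniform start time in $[0,T)$ and a uniform phase $\varphi$. Apply $\pi$ pulses so that $y(t)=\operatorname{sgn}\cos(m\omega t-\varphi)$ within the window. A quadrature readout gives $o=\pm1$ with mean $\sin(g\cdot\epsilon)$, and we set $\xi=og$.

The distribution of $y$ is invariant under time shifts modulo $T$. The matrix $\E[gg^{\mathsf T}]$ is therefore diagonal, with entries $F_n=\E|\int ye^{-in\omega t}dt|^2$, and Eq.~\eqref{eq:score} holds. The square wave has Fourier coefficients of modulus $2/(\pi|k|)$ at odd $k$. Averaging over $\varphi$ removes their cross terms, so
\begin{equation}
F_n=\frac{4L^2}{\pi^2}\sum_{m=1}^Kq_m\sum_{k\in2\mathbb Z+1}\frac1{k^2}
\operatorname{sinc}^2\frac{\pi(km-n)L}{T},
\label{eq:Fecho}
\end{equation}
where $\operatorname{sinc}u=(\sin u)/u$.

If $L$ is a multiple of $T$, only the terms with $km=n$ survive. The term $k=1$ alone is $8/\pi^2$ times Eq.~\eqref{eq:Fdark}. This proves the factor $\pi^2/8$ in Result~2(b).

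The remaining terms have the odd-harmonic structure familiar from noise spectroscopy \cite{alvarez}. The weights in Eq.~\eqref{eq:allocation} satisfy
\begin{equation}
\sum_{k\mid n,\ k\ {\rm odd}}k^{-2}c_{n/k}=n^{-s}.
\end{equation}
Both sides are multiplicative in $n$, and the identity is immediate for powers of two. For an odd prime power $p^r$, it reduces to $(1-z)\sum_{j<r}z^j+z^r=1$ with $z=p^{s-2}$. Taking $q_m=c_m/Z$, where $Z=\sum_{m\le K}c_m$, gives $F_n=4L^2n^{-s}/(\pi^2Z)$ and
\begin{equation}
\frac{\mathcal C}{\mathcal C^*}=\frac{\pi^2}{8}\,\frac{Z}{\sum_{n\le K}n^{-s}} .
\end{equation}
For $K=10$, $Z\approx9.566$ at $s=0$ and $Z\approx2.645$ at $s=1$, which give the entries in Table~\ref{tab:cost}. For $s=1$, expanding the product with the M\"obius function $\mu$ gives
\begin{equation}
Z=\sum_{k\le K,\ k\ {\rm odd}}\frac{\mu(k)}{k^2}H_{\lfloor K/k\rfloor}
=\frac8{\pi^2}\ln K+O(1).
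\end{equation}
Here we used $H_{\lfloor K/k\rfloor}=\ln K+O(1+\ln k)$ and $\sum_{k\ {\rm odd}}\mu(k)/k^2=8/\pi^2$. This completes the proof of Result~2(b).

For $L\le T$, keep the terms of Eq.~\eqref{eq:Fecho} with $k=1$ and $|m-n|\le T/(2L)$. This gives
\begin{equation}
F_n\ge\frac{16L^2}{\pi^4}\sum_{|m-n|\le T/(2L)}q_m .
\end{equation}
Take $q_m=\sqrt{w_m}/(2W)$, with an additional probability $\frac12$ assigned to $m=1$. If $n\le1+T/(2L)$, the sum is at least $\frac12$. Otherwise it contains at least $T/(2L)$ terms with $m\le n$, so monotonicity of the weights makes it at least $T\sqrt{w_n}/(4LW)$. In both cases its reciprocal is at most $2+4LW/(T\sqrt{w_n})$. Equation~\eqref{eq:cost} then gives $\mathcal C\le\pi^4\Lambda/8$, which completes the proof of Result~2(c).

Both the first-stage echo and the full-period trains have $\int y\,dt=0$, so a static detuning has no effect on them. If the signal is multiplied by a known contrast of at least $\gamma$, dividing each outcome by that contrast restores its mean. Its second moment increases by at most $\gamma^{-2}$, and so does the cost.

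\subsection{Tracking analysis}
\label{m:tracking}

\subsubsection{Lower bound}

Let $\bar F_r$ be the expected conditional Fisher matrix of shot $r$, and let $\Sigma=\eta^2{\rm diag}(Q_i)$. We apply the matrix van Trees inequality to the coefficient trajectory up to shot $r$. Its information matrix is the Gaussian prior precision plus the diagonal blocks $\bar F_1,\dots,\bar F_{r-1},0$. The error matrix before shot $r$ is at least the last diagonal block $P_r$ of the inverse. Block elimination gives the recursion \cite{tichavsky}
\begin{equation}
P_1=\eta\,1,\qquad P_{r+1}=(P_r^{-1}+\bar F_r)^{-1}+\Sigma .
\end{equation}
Put $J_r=P_r^{-1}$. Since $(1-X)^{-1}\succeq1+X$ for $0\preceq X\prec1$,
\begin{equation}
J_r+\bar F_r=(P_{r+1}-\Sigma)^{-1}\succeq J_{r+1}+J_{r+1}\Sigma J_{r+1}.
\end{equation}
Take traces, sum over $r$, and use Eq.~\eqref{eq:sumrule} together with $(J_r^2)_{ii}\ge(J_r)_{ii}^2\ge(P_r)_{ii}^{-2}$. The result is
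\begin{equation}
\sum_{r=2}^N\sum_i\frac{\eta^2Q_i}{(P_r)_{ii}^2}\le NL^2+\frac{2K}\eta .
\end{equation}
We also have $\sum_{r,i}w_i(P_r)_{ii}\le N\bar{\mathcal E}$. H\"older's inequality over the pairs $(r,i)$ gives
\begin{equation}
(N-1)\sum_i(\eta^2w_i^2Q_i)^{1/3}
\le(N\bar{\mathcal E})^{2/3}\Big(NL^2+\frac{2K}\eta\Big)^{1/3}.
\end{equation}
Because $N\eta\to\infty$, this is the lower bound in Eq.~\eqref{eq:floor}.

\subsubsection{Feedback rule}

We use a small-gain stochastic approximation \cite{benveniste}. Start from the known mean, and after each shot update
\begin{equation}
\hat x_i\to\hat x_i+\eta G_i\xi_i,\qquad G_i=\sqrt{Q_i/F_i}.
\end{equation}
We first show that $\E|\epsilon|^4=O(\eta^2)$, uniformly over the $N$ shots. All constants below are independent of $\eta$ and $N$.

By Eq.~\eqref{eq:score}, there is a fixed ball about zero in which $\epsilon\cdot\E[\xi|\epsilon]\ge\frac12\sum_iF_i\epsilon_i^2$. Let $A=\eta^{-1}\sum_i\epsilon_i^2/G_i$, and let a prime denote the value one shot later. The step in $\epsilon$ is $\eta$ times a vector with bounded moments of every order. Inside the ball we therefore have
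\begin{equation}
\E[A'-A\,|\,\epsilon]\le-c\eta A+C\eta,\qquad
\E[|A'-A|^j\,|\,\epsilon]\le C_j[\eta(1+A)]^{j/2}\quad(j\ge2),
\end{equation}
with $c>0$. For each fixed positive integer $p$, the binomial expansion gives
\begin{equation}
\E[(A')^p\,|\,\epsilon]
\le A^p-cp\eta A^p+C_p'\eta(1+A)^{p-1}
\le(1-c\eta/2)A^p+C_p''\eta .
\end{equation}
Initially $\E A^p=O(1)$. By induction, the expectation of $A^p$ restricted to trajectories that have not left the ball at an earlier shot stays $O(1)$. Outside the ball $A$ is at least a constant times $1/\eta$, so Markov's inequality bounds the probability of any exit by $O(N\eta^p)$. Summing the steps gives the unconditional bound $\E|\epsilon|^8=O(N^8)$. By Cauchy--Schwarz, trajectories that exit contribute $O(N^{9/2}\eta^{p/2})$ to $\E|\epsilon|^4$. This is $O(\eta^2)$ for $p\ge9\kappa+4$, which proves the moment bound.

For each component, Eq.~\eqref{eq:score} gives
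\begin{equation}
\E[(\epsilon_i')^2\,|\,\epsilon]-\epsilon_i^2
=-2\eta\sqrt{Q_iF_i}\,\epsilon_i^2+2\eta^2Q_i+O(\eta|\epsilon|^3+\eta^2|\epsilon|).
\end{equation}
Take expectations and sum over the shots. The left side telescopes, and the moment bound controls the remainder, so
\begin{equation}
\bar{\mathcal E}\le\eta\sum_iw_i\sqrt{Q_i/F_i}+O(\eta^{3/2}+N^{-1}).
\end{equation}
The last term is $o(\eta)$. Inserting Eq.~\eqref{eq:Fdark} with $q_n\propto(w_n^2Q_n)^{1/3}$ gives Eq.~\eqref{eq:floor}. For echo trains with the same probabilities, each $F_n$ is at least $8/\pi^2$ times as large. This completes the proof of Result~3.

\section*{Data availability}

No experimental or simulated data were generated. The experimental values quoted are from Ref.~\cite{tathed}.

\end{document}
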